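\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{ext}{Theorem}
\renewcommand{\theext}{\Alph{ext}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The conformal module and the entropy of braids. A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In his 1989 paper on the Oka Principle, Gromov \cite{G1} drew attention to
holomorphic mappings of annuli as a way to measure the failure of that
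principle. For the space $\mathfrak P_n$ of monic polynomials of degree $n$
with distinct roots, the resulting invariant had already been used by Gorin
and Lin \cite{GL}. We identify a polynomial with its set of roots. A free
homotopy class of loops in $\mathfrak P_n$ is then a conjugacy class $\hat b$
of $n$-braids. Its \emph{conformal module} $\M(\hat b)$ is the supremum of the
modules $\frac1{2\pi}\log\frac{r_2}{r_1}$ of those annuli $\{r_1<|z|<r_2\}$
on which $\hat b$ is represented by a holomorphic mapping to $\mathfrak P_n$.

A second invariant comes from dynamics. A braid determines an isotopy class of
self-homeomorphisms of the closed disc that fix the boundary pointwise and
permute $n$ interior points. The \emph{entropy} $h(\hat b)$ is the infimum of
their topological entropies. J\"oricke \cite{J1,J2} discovered that each of
the two invariants determines the other.

\medskip
\noindent{\bf Main Theorem} (J\"oricke). {\it Let $n\ge2$. Every conjugacy
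class $\hat b$ of $n$-braids satisfies
\[
\M(\hat b)=\frac{\pi}{2}\,\frac1{h(\hat b)},
\]
where $1/0=\infty$.}
\medskip

The only earlier proof known to us is that of \cite[Chapters 3--6]{J2}. It
follows the Thurston--Bers classification of mapping classes. Irreducible
braids are treated with Royden's theorem, Teichm\"uller discs and Cousin
problems. Punctures of pseudo-Anosov mappings are opened to boundary circles
without a gain of entropy. Finally, reducible braids and mapping classes are
decomposed into components and put together again, first in the pure case and
then in general.

The proof given here treats all braids at once. It uses neither the
classification nor any of these constructions. Let $K(\hat b)$ be the infimum
of the dilatations of the quasiconformal mappings of the plane that represent
$\hat b$; this is the extremal problem of Bers \cite{Be}. We show that
\begin{equation}\label{cycle}
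h(\hat b)\ \le\ \frac{\pi}{2\,\M(\hat b)}\ \le\ \frac12\log K(\hat b)\ \le\ h(\hat b).
\end{equation}
The main new point is the second inequality. One explicit series,
\eqref{series} below, turns an \emph{arbitrary} $K$-quasiconformal
representative into a holomorphic annulus of any module less than
$\pi/\log K$. No normal form of the representative is needed. For the first
inequality we extend the motion of the roots to a holomorphic motion that is
at rest outside a disc, so that the boundary condition holds automatically.
For the third we add a small penalty to the extremal problem and pass to a
limit at one well chosen scale.

Section 2 states the classical results that we use. Section 3 contains two
estimates for the entropy. The first two inequalities of \eqref{cycle} are
proved in Section 4 and the third in Section 5. The origin of the ideas is
indicated at the beginning of each section. We do not discuss the further
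results of \cite{J2}, such as the existence of extremal annuli for
irreducible braids.

\section{Braids, mapping classes, and quasiconformal mappings}

This section fixes the terminology and collects known facts. All
homeomorphisms preserve orientation. Homeomorphisms of $\C$ are regarded as
homeomorphisms of $\PP$ that fix $\infty$, and uniform convergence refers to
the spherical metric.

\head{Models of a braid.}
A \emph{marked mapping} is a pair $(E,g)$, where $E\subset\C$ is a finite set
with at least two points and $g$ is a homeomorphism of $\C$ with $g(E)=E$. We
write $(E,g)\sim(E',g')$ if there is a homeomorphism $u$ of $\C$ with
$u(E)=E'$ such that $ugu^{-1}$ is isotopic to $g'$ relative to $E'$.

Every loop $E(t)$, $0\le t\le1$, in $\mathfrak P_n$ is carried by an isotopy
$\psi_t$ of $\C$, that is, $\psi_0={\rm id}$ and $\psi_t(E(0))=E(t)$. The
equivalence class of $(E(0),\psi_1)$ depends only on the class $\hat b$ of the
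loop. We call its members the \emph{models} of $\hat b$. If the loop stays in
the unit disc $\D$ and all $\psi_t$ equal the identity outside $\D$, we call
$(E(0),\psi_1)$ a \emph{disc model}. Thus
\[
h(\hat b)=\inf\{h(f):(E,f)\text{ is a disc model of }\hat b\}.
\]
Here it makes no difference whether $h(f)$ is computed on $\overline\D$ or on
$\PP$. The classes that have the same models as $\hat b$ are those of the
braids $b\Delta^{2l}$, $l\in\Z$, where $\Delta^2$ is the full twist. They are
represented by the loops $e^{2\pi ilt}E(t)$. For all this see
\cite[Chapter 9]{FM}.

We also need the following stability property.
\begin{itemize}
\item[(S)] {\it Let $(E_j,g_j)$ be marked mappings. Suppose that $g_j$ tends
uniformly to a homeomorphism $g$, and that the points of $E_j$ tend to
pairwise distinct points of $\C$, which form a set $E$. Then
$(E_j,g_j)\sim(E,g)$ for large $j$.}
\end{itemize}
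Indeed, after conjugation by homeomorphisms tending to the identity we have
$E_j=E$. For large $j$ the mappings $g_j$ and $g$ then induce the same outer
automorphism of $\pi_1(\C\setminus E)$, and hence are isotopic relative to $E$
\cite[Chapter 8]{FM}.

\head{Quasiconformal mappings.}
Write $K(g)$ for the dilatation of $g$, and put
\[
K(\hat b)=\inf\{K(g):(E,g)\text{ is a quasiconformal model of }\hat b\}.
\]
This number is finite, because smooth disc models exist. We use freely the
basic properties of quasiconformal mappings \cite{AIM}: absolute continuity on
lines, the chain rule and the area formula, and compactness of the set of
$K$-quasiconformal mappings that fix $0,1,\infty$. Let $H=\{\re\zeta>0\}$.

\begin{ext}[Ahlfors--Bers \cite{AB}]\label{AB}
Let $\mu_\zeta(z)$ be measurable in $z\in\C$ and holomorphic in $\zeta\in H$,
with $\|\mu_\zeta\|_\infty$ bounded by a constant less than $1$ on each compact
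subset of $H$. Then the quasiconformal mapping $w_\zeta$ with Beltrami
coefficient $\mu_\zeta$ that fixes $0,1,\infty$ exists and is unique. Moreover,
$w_\zeta(z)$ is holomorphic in $\zeta$ and continuous on $H\times\PP$.
\end{ext}

A \emph{holomorphic motion} of a set $Y\subset\PP$ is a family of injections
$\psi_\zeta:Y\to\PP$, $\zeta\in H$, such that $\psi_1={\rm id}$ and
$\psi_\zeta(y)$ is holomorphic in $\zeta$ for each $y$. The next theorem is
usually stated for the parameter $(\zeta-1)/(\zeta+1)\in\D$; see
\cite[Chapter 12]{AIM}.

\begin{ext}[S{\l}odkowski \cite{Sl}]\label{Sl}
Every holomorphic motion of a subset of $\PP$ extends to a holomorphic motion
of $\PP$. The extension is continuous on $H\times\PP$, and for real $\rho>1$
the mapping $\psi_\rho$ is $\rho$-quasiconformal.
\end{ext}

\head{Quadratic differentials.}
A \emph{flat coordinate} of a meromorphic quadratic differential $q\,dz^2\neq0$
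is a local holomorphic coordinate $\xi$ with $d\xi^2=q\,dz^2$. It is locally
unique up to sign and translation. Put $S_\lambda(x+iy)=\lambda x+iy/\lambda$.
We call a homeomorphism $g$ a \emph{$\lambda$-stretch from $q$ to $q'$} if
$S_\lambda\circ\xi\circ g^{-1}$ is a flat coordinate of $q'$ whenever $\xi$ is
a flat coordinate of $q$. Since isolated singularities are removable, it is
enough to check this outside a finite set.

Let $\Q(E)$ be the space of rational functions $q$ such that $q\,dz^2$ has at
most simple poles, all of them in $E\cup\{\infty\}$. At infinity this means
$q=O(z^{-3})$. Double integrals are taken with respect to area.

\begin{ext}[Teichm\"uller, see \cite{A}; Earle \cite{Ea}]\label{TE}
Let $(E,g)$ be a marked mapping with the least dilatation in its isotopy class
relative to $E$, and let $K(g)>1$. Then $g$ is a $\sqrt{K(g)}$-stretch from $q$
to $q'$ for some $q,q'\in\Q(E)$ with $\iint|q|=\iint|q'|=1$.

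Further, let $V:\C\to\C$ be smooth with compact support. For small real $t$
put $u_t={\rm id}+tV$, and let $K_t$ be the least dilatation in the isotopy
class of $u_tgu_t^{-1}$ relative to $u_t(E)$. Then
\[
\frac{d}{dt}\Big|_{t=0}\ \frac12\log K_t=\re\iint V_{\bar z}\,(q'-q).
\]
\end{ext}

The second part is Earle's theorem that the Teichm\"uller distance is of class
$C^1$ off the diagonal, with partial differentials given by $-q$ and $q'$ (see
also \cite{Re}). It is applied here with both endpoints moving.

\head{Entropy.}
For a homeomorphism $f$ of a compact metric space put
$d_N(x,y)=\max_{0\le k<N}d(f^kx,f^ky)$. A set is
\emph{$(N,\varepsilon)$-separated} if its points have mutual $d_N$-distances
at least $\varepsilon$. The entropy $h(f)$ is the supremum over $\varepsilon$
of the upper exponential growth rate in $N$ of the largest cardinality of such
a set. It is a conjugacy invariant, and $h(f^p)=p\,h(f)$ for $p\ge1$.

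\begin{ext}[Bowen {\cite[Theorem 17]{Bo}}]\label{Bo}
Two homeomorphisms of compact metric spaces that are semiconjugate by a
continuous surjection with finite fibers have the same entropy.
\end{ext}

\section{Two estimates for the entropy}

For $C^{1+\alpha}$ diffeomorphisms the first estimate is contained in
\cite[Lemma 2.7]{KM}, where it is deduced from an inequality of Przytycki. We
need it without smoothness. As in Gromov's estimate for holomorphic mappings
\cite{G2}, we let each point of a separated set contribute a definite amount
to an integral.

\begin{lemm}\label{upper}
If $g$ is a $K$-quasiconformal mapping of $\C$ that equals the identity
outside $\D$, then $h(g)\le\frac12\log K$.
\end{lemm}

\noindent{\bf Proof.}
Let $0<\varepsilon<\frac12$, and let $Z\subset\overline\D$ be
$(N,4\varepsilon)$-separated for the Euclidean metric. The open sets
$B_x=\{y\in\C:d_N(x,y)<2\varepsilon\}$, $x\in Z$, are pairwise disjoint, and
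$g^k(B_x)\subset2\D$ for $0\le k<N$. Put $\Phi=\sum_{|j|<N}\|Dg^j\|$. We claim
that for each $x\in Z$ there is a $k$, $0\le k<N$, with
\begin{equation}\label{contribution}
\iint_{g^k(B_x)}\Phi\ \ge\ \varepsilon^2 .
\end{equation}

Follow a ray from $x$ to the first point $y$ with $d_N(x,y)=\varepsilon$, and
choose $k$ with $|g^kx-g^ky|=\varepsilon$. Let $\ell$ be a line that meets the
segment $[g^kx,g^ky]$ at a right angle. It contains a point $w$ of the arc
$g^k([x,y])$. Follow $\ell$ from $w$ to the first point $w'\notin g^k(B_x)$.
Then $d_N(g^{-k}w,g^{-k}w')\ge\varepsilon$, so that
$|g^jw-g^jw'|\ge\varepsilon$ for some $j$ with $|j|<N$. By absolute continuity
on lines, the integral of $\Phi$ over $\ell\cap g^k(B_x)$ is at least
$\varepsilon$ for almost every such $\ell$. Fubini's theorem gives
\eqref{contribution}.

Since $\|Dg^j\|^2\le K^{|j|}\det Dg^j$, the Cauchy--Schwarz inequality yields
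$\iint_{2\D}\|Dg^j\|\le4\pi K^{|j|/2}$. For each fixed $k$ the sets $g^k(B_x)$
are disjoint. Summing \eqref{contribution} over $x$ we obtain
\[
\varepsilon^2\,\#Z\ \le\ N\iint_{2\D}\Phi\ \le\ 8\pi N^2K^{N/2}.
\]
The lemma follows. \hfill$\Box$

\medskip
The second estimate is the theorem of Fathi and Shub \cite[Expos\'e 10]{FLP}
for marked spheres. As in \cite{J2}, we remove the poles by Ahlfors' device of
a branched covering \cite{A}. The covering argument at the end is Manning's
\cite{Ma}.

\begin{lemm}\label{lower}
Let $(F,G)$ be a marked mapping such that $G$ is a $\lambda$-stretch from
$\phi$ to $\phi$, where $\lambda>1$ and $0\ne\phi\in\Q(F)$. If
$(F',f)\sim(F,G)$, then $h(f)\ge\log\lambda$.
\end{lemm}

\noindent{\bf Proof.}
We may assume that $f$ is isotopic to $G$ relative to $F$. The kernel of
$\pi_1(\C\setminus F)\to H_1(\C\setminus F;\Z/2)$ defines a finite branched
covering $X\to\PP$ with local degree $2$ over each point of
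$F\cup\{\infty\}$. Hence $\phi\,dz^2$ lifts to a holomorphic differential. The
kernel is a characteristic subgroup, so the isotopy lifts to $X$. By Theorem
\ref{Bo} the lift $f_X$ of $f$ has entropy $h(f)$.

Lift the isotopy further to the universal covering $\tilde X$, and denote its
ends by $\tilde f$ and $\tilde G$. Give $X$ and $\tilde X$ the length metric
$d$ of the lifted differential. Then $\tilde G$ is $\lambda$-Lipschitz, and
$C=\sup_x d(\tilde fx,\tilde Gx)$ is finite because $X$ is compact. By
induction
\[
d(\tilde f^Nx,\tilde G^Nx)\le C(1+\lambda+\dots+\lambda^{N-1})
\le \frac{C\lambda^N}{\lambda-1}.
\]
The mapping $\tilde G$ takes horizontal arcs to horizontal arcs and multiplies
their length by $\lambda$. In particular, there is a compact horizontal arc
$\gamma$ of length at least $1+2C/(\lambda-1)$. On a simply connected surface
the horizontal arcs of a holomorphic quadratic differential are shortest
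curves \cite[\S16]{St}. Comparing the endpoints of $\tilde f^N\gamma$ with
those of $\tilde G^N\gamma$, we find
\begin{equation}\label{diam}
\operatorname{diam}\tilde f^N\gamma\ \ge\ \lambda^N .
\end{equation}

Choose $\eta>0$ such that the projection $\tilde X\to X$ preserves all
distances not exceeding $\eta$. Choose $0<\varepsilon<\eta$ such that
$d(x,y)<\varepsilon$ implies $d(\tilde fx,\tilde fy)<\eta$. Let $Z\subset X$ be
a maximal $(N+1,\varepsilon)$-separated set for $f_X$. The projection of any
$x\in\gamma$ has $d_{N+1}$-distance less than $\varepsilon$ from some $z\in Z$.
Take a lift $\tilde z$ with $d(x,\tilde z)<\varepsilon$. By induction,
$d(\tilde f^kx,\tilde f^k\tilde z)<\varepsilon$ for all $k\le N$. Each point of
$X$ has at most $C'$ lifts within distance $\varepsilon$ of $\gamma$, where
$C'$ does not depend on $N$. So the connected set $\tilde f^N\gamma$ is covered
by $C'\,\#Z$ open balls of radius $\varepsilon$. By \eqref{diam},
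$2\varepsilon C'\,\#Z\ge\lambda^N$, and hence $h(f_X)\ge\log\lambda$.
\hfill$\Box$

\section{The conformal module and the quasiconformal dilatation}

For $\rho>1$ the annulus $H/(\zeta\sim\rho\zeta)$ has module $\pi/\log\rho$. A
holomorphic mapping of this annulus that represents $\hat b$ is the same as a
holomorphic mapping
\begin{equation}\label{periodic}
H\ni\zeta\mapsto E(\zeta)\in\mathfrak P_n,\qquad E(\rho\zeta)=E(\zeta),
\end{equation}
for which the loop $E(t)$, $1\le t\le\rho$, belongs to $\hat b$.

In the upper bound, S{\l}odkowski's theorem takes the place of Royden's. The
close relation between these two theorems is known from \cite{EKK}. In the
lower bound we form a Poincar\'e series of metrics with complex weights. That
a complex-valued metric defines complex structures through its null directions
is a known idea; see Bonsante and El Emam \cite{BE}.

\subsection{The upper bound for the conformal module}

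\begin{prop}\label{first}
Every $\hat b$ satisfies $h(\hat b)\le\dfrac{\pi}{2\,\M(\hat b)}$.
\end{prop}

\noindent{\bf Proof.}
Let $\rho>1$ and $\pi/\log\rho<\M(\hat b)$. Restricting a holomorphic
representative of $\hat b$ to a relatively compact annulus and multiplying by
a small constant, we obtain a mapping \eqref{periodic} that represents
$\hat b$ and has $E(\zeta)\subset\D$ for all $\zeta$. As $H$ is simply
connected, the points of $E(\zeta)$ are given by $n$ holomorphic functions.
They define a holomorphic motion of $E(1)\cup(\PP\setminus\D)$ in which the
points of $\PP\setminus\D$ are at rest. Extend it by Theorem \ref{Sl}. The
isotopy $\psi_t$, $1\le t\le\rho$, shows that $(E(1),\psi_\rho)$ is a disc
model of $\hat b$. By Lemma \ref{upper},
$h(\hat b)\le h(\psi_\rho)\le\frac12\log\rho$. Now let $\pi/\log\rho$ tend to
$\M(\hat b)$. \hfill$\Box$

\subsection{The lower bound for the conformal module}

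\begin{prop}\label{second}
Let $(E,g)$ be any $K$-quasiconformal model of $\hat b$, and let $\rho>K$. Then
$\hat b$ is represented by a holomorphic mapping \eqref{periodic}.
Consequently, $\dfrac{\pi}{2\,\M(\hat b)}\le\dfrac12\log K(\hat b)$.
\end{prop}

\noindent{\bf Proof. 1. The series.}
For almost every $z$ and all $k\in\Z$ consider the real quadratic forms
\[
\tau_k(z;v)=\frac{|Dg^k(z)v|^2}{\det Dg^k(z)},\qquad v\in\C .
\]
We have $\tau_0=|v|^2$ and $0\le\tau_k\le K^{|k|}|v|^2$. The function
$\chi(\zeta)=(\zeta+\zeta^{-1})^{-1}$ has positive real part on $H$, and
$\chi(\rho^{-k}\zeta)=O(\rho^{-|k|})$ locally uniformly on $H$. Since $\rho>K$,
the series
\begin{equation}\label{series}
T_\zeta(z;v)=\sum_{k\in\Z}\chi(\rho^{-k}\zeta)\,\tau_k(z;v)
\end{equation}
converges and is holomorphic in $\zeta$. For $|v|=1$ and $\zeta$ in a compact
subset of $H$,
\begin{equation}\label{bounds}
\re T_\zeta(z;v)\ge\re\chi(\zeta)>0,\qquad |T_\zeta(z;v)|\le C,
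\end{equation}
with $C$ independent of $z$. The chain rule gives
$\tau_k(g(z);Dg(z)v)=\det Dg(z)\,\tau_{k+1}(z;v)$. Hence
\begin{equation}\label{shift}
T_\zeta\big(g(z);Dg(z)v\big)=\det Dg(z)\;T_{\rho\zeta}(z;v).
\end{equation}

\head{2. The Beltrami coefficients.}
Write $T_\zeta(z;v)=\alpha v^2+\beta v\bar v+\gamma\bar v^2$ and put
$P(t)=\alpha t^2+\beta t+\gamma$. For $|v|=1$ and $t=v^2$ we have
$P(t)/t=T_\zeta(z;v)$. By \eqref{bounds} and the argument principle, $P$ has
exactly one zero in $\overline\D$. We denote it by $-\mu_\zeta(z)$. The formula
\[
\mu_\zeta(z)=-\frac1{2\pi i}\int_{|t|=1}\frac{tP'(t)}{P(t)}\,dt
\]
shows that it is measurable in $z$ and holomorphic in $\zeta$. By
\eqref{bounds}, $|P|\ge\re\chi(\zeta)$ on the unit circle and $|P'|\le3C$ on
$\D$. Therefore $1-|\mu_\zeta|\ge\re\chi(\zeta)/(3C)$, and Theorem \ref{AB}
provides mappings $w_\zeta$.

Up to a constant factor, $v\mapsto v+\mu_\zeta(z)\bar v$ is the only
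orientation preserving real linear mapping that divides $T_\zeta(z;\cdot)$ as a
polynomial in $v,\bar v$. In particular $Dw_\zeta(z)$ divides
$T_\zeta(z;\cdot)$. By \eqref{shift}, $D(w_\zeta\circ g)(z)$ divides
$T_{\rho\zeta}(z;\cdot)$. Hence $w_\zeta\circ g$ has Beltrami coefficient
$\mu_{\rho\zeta}$, and it differs from $w_{\rho\zeta}$ by composition with a
complex affine mapping.

\head{3. The normalization.}
Since $H$ is simply connected, we can compose $w_\zeta$ with complex affine
mappings depending holomorphically on $\zeta$ so that
\[
\sum_{a\in E}w_\zeta(a)=0,\qquad
\prod_{a,c\in E,\ a\ne c}\big(w_\zeta(a)-w_\zeta(c)\big)=1 .
\]
As $g$ permutes $E$, the mapping $w_\zeta\circ g$ satisfies the same two
conditions. Thus $w_{\rho\zeta}=\omega\, w_\zeta\circ g$ with
$\omega^{n(n-1)}=1$, and $\omega$ is independent of $\zeta$ by continuity.
Choose $\kappa\in\C$ with $\rho^\kappa\omega=1$ and put
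$W_\zeta=\zeta^\kappa w_\zeta$. Then $W_{\rho\zeta}=W_\zeta\circ g$, so that
$E(\zeta)=W_\zeta(E)$ satisfies \eqref{periodic}.

The loop $E(t)$, $1\le t\le\rho$, is carried by the isotopy $W_tW_1^{-1}$,
which ends at $W_1gW_1^{-1}$. So $(E,g)$ is a model of its class, and this
class contains $b\Delta^{2l}$ for some $l$. After replacing $\kappa$ by
$\kappa-2\pi il/\log\rho$, the loop belongs to $\hat b$. \hfill$\Box$

\section{Almost extremal mappings. Proof of the Main Theorem}

It remains to bound the entropy from below. For this we may take powers and
forget marked points, so a single pseudo-Anosov mapping with the right stretch
factor is all that has to be found. Its existence can also be read off from
Bers' analysis of reducible classes \cite{Be}. We give a direct proof, using a
penalty in the manner of Ekeland's variational principle \cite{Ek}.

\begin{prop}\label{third}
Let $K(\hat b)=\lambda^2$ with $\lambda>1$, and let $p\ge1$ be such that $b^p$
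is a pure braid. Then there are a model $(E,g)$ of $\hat b$ and a set
$F'\subset E$ such that $(F',g^p)\sim(F,G)$, where $G$ is a
$\lambda^p$-stretch from some $\phi\in\Q(F)$, $\phi\ne0$, to itself.
\end{prop}

We begin with an elementary lemma that selects the scale. For a set $E$ of $n$
points let $r$ and $R$ be the smallest and the largest distance between
distinct points of $E$. Put $\Pi(E)=\log(R/r)$ and $\delta(z)=\dist(z,E)$.

\begin{lemm}\label{scale}
Let $0\neq q\in\Q(E)$ and $s=\sup\delta^2|q|$.
\begin{itemize}
\item[(a)] $\iint|q|\le C_n\,s\,(1+\Pi(E))$, where $C_n$ depends only on $n$.
\item[(b)] There are distinct points $a,c\in E$ and a point $z_1\in\C$ with
\[
\frac12\le\Big|\frac{z_1-a}{c-a}\Big|\le2,\qquad
\delta(z_1)\ge\frac12|z_1-a|,\qquad |z_1-a|^2|q(z_1)|\ge s .
\]
\end{itemize}
\end{lemm}

\noindent{\bf Proof.}
(a) The integral over $\{r/2\le\delta\le2R\}$ is at most $2\pi ns\log(4R/r)$.
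For $a\in E$ the maximum principle gives $|z-a|\,|q|\le2s/r$ on
$\{|z-a|\le r/2\}$ and $|z-a|^3|q|\le8Rs$ on $\{|z-a|\ge2R\}$. So the rest of
the plane contributes at most $2\pi ns+8\pi s$.

(b) The function $\delta^2|q|$ tends to $0$ at $E\cup\{\infty\}$, so it takes
the value $s$ at some point $z_0$. Let $a\in E$ be nearest to $z_0$. Let $U$ be
the union of the closed annuli $\{\frac12|c-a|\le|z-a|\le2|c-a|\}$ over
$c\in E\setminus\{a\}$. If $z_0\in U$, take $z_1=z_0$. Otherwise note that
$(z-a)^2q$ is holomorphic near the closure of $\PP\setminus U$. By the maximum
principle its absolute value is at least $s$ at some $z_1\in\partial U$. This
point lies in one of the annuli and in the interior of none. Hence
$|z_1-c|\ge\frac12|z_1-a|$ for all $c\in E$. \hfill$\Box$

\head{Proof of Proposition \ref{third}. 1. The penalized problem.}
For $\varepsilon>0$ we minimize
\[
\tfrac12\log K(g)+\varepsilon\,\Pi(E)
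\]
over all models $(E,g)$ of $\hat b$. The minimum is attained. Indeed, after
affine conjugation the sets $E$ of a minimizing sequence contain $0$ and $1$.
Their points are then bounded and uniformly separated. In particular this holds
for $g(0)$ and $g(1)$, so a subsequence of the mappings converges uniformly.
The limit is a model by (S), and the dilatation is lower semicontinuous.

Let $(E,g)$ be a minimizer. We suppress its dependence on $\varepsilon$. We
have $K(g)\ge\lambda^2$ and $\Pi(E)\ge0$, while comparison with fixed models
shows that the minimum tends to $\log\lambda$. Hence
\begin{equation}\label{limits}
K(g)\to\lambda^2,\qquad\varepsilon\,\Pi(E)\to0\qquad(\varepsilon\to0).
\end{equation}
The mapping $g$ has the least dilatation in its isotopy class relative to $E$.
Let $q,q'$ be given by Theorem \ref{TE}, and let $s,a,c,z_1$ be associated with
$q$ by Lemma \ref{scale}. By part (a) of the lemma and \eqref{limits},
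\begin{equation}\label{small}
\varepsilon/s\le C_n\,\varepsilon\,(1+\Pi(E))\to0 .
\end{equation}

\head{2. The two differentials almost agree.}
Fix $w\in\C\setminus E$ and $\theta\in\C$ with $|\theta|=1$. In Theorem
\ref{TE} choose $V$ with $V(e)=\theta/(w-e)$ for $e\in E$. The mapping $u_t$
multiplies the difference of two points $e,e'\in E$ by
$1+t\theta/((w-e)(w-e'))$. So it changes $\Pi(E)$ by at most
$2|t|\delta(w)^{-2}+O(t^2)$. On the other hand, $q'-q$ is a linear combination
of the fractions $1/(z-e)$, and the Cauchy--Green formula gives
\[
\iint \frac{V_{\bar z}}{z-e}=-\pi V(e),\qquad\text{hence}\qquad
\iint V_{\bar z}\,(q'-q)=-\pi\theta\,(q'-q)(w).
\]
Since $(E,g)$ is a minimizer and $\theta$ is arbitrary,
$\pi|(q'-q)(w)|\le2\varepsilon\,\delta(w)^{-2}$. Thus
\begin{equation}\label{agree}
\delta^2|q'-q|\le\varepsilon .
\end{equation}

\head{3. Passage to the limit.}
For $0\le k\le p$ let $A_k$ be the complex affine mapping that takes $0$ to
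$g^k(a)$ and $1$ to $g^k(c)$. Then $A_p=A_0$. Put
\[
E_k=A_k^{-1}(E),\qquad q_k=s^{-1}A_k^*q,\qquad q'_k=s^{-1}A_k^*q',
\]
where $A^*q=(A')^2\,q\circ A$. For $k<p$ the mapping $g_k=A_{k+1}^{-1}gA_k$
fixes $0$ and $1$ and is a $\sqrt{K(g)}$-stretch from $q_k$ to $q'_{k+1}$. By
the definition of $s$ and by \eqref{agree},
\[
|q_k|\le\dist(\cdot,E_k)^{-2},\qquad
|q'_k-q_k|\le(\varepsilon/s)\,\dist(\cdot,E_k)^{-2}.
\]
In view of \eqref{small}, the following holds along a sequence
$\varepsilon\to0$. The mappings $g_k$ converge uniformly to homeomorphisms
$G_k$. The points of $E_k$ converge in $\PP$; if $F_k$ denotes the set of their
finite limits, then $G_k(F_k)=F_{k+1}$. Finally, $q_k$ and $q'_k$ converge
locally uniformly on $\C\setminus F_k$ to one and the same function $\phi_k$,
and $|\phi_k|\le\dist(\cdot,F_k)^{-2}$. So $\phi_k\,dz^2$ has at most double
poles, all of them in $F_k\cup\{\infty\}$.

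By Lemma \ref{scale}(b) the point $A_0^{-1}(z_1)$ has absolute value at most
$2$ and distance at least $\frac14$ from $E_0$, and $|q_0|\ge\frac14$ there.
Hence $\phi_0\ne0$. Suppose that $\phi_k\ne0$. Away from a finite set, a flat
coordinate $\xi$ of $\phi_k$ is locally a uniform limit of flat coordinates of
$q_k$. By \eqref{limits}, $S_\lambda\circ\xi\circ G_k^{-1}$ is then a locally
uniform limit of flat coordinates of $q'_{k+1}$. Being injective, it is a flat
coordinate of $\phi_{k+1}$. Thus $\phi_{k+1}\neq0$, and $G_k$ is a
$\lambda$-stretch from $\phi_k$ to $\phi_{k+1}$. It follows that
\[
G=G_{p-1}\circ\dots\circ G_0=\lim A_0^{-1}g^pA_0
\]
is a $\lambda^p$-stretch from $\phi=\phi_0=\phi_p$ to itself. It fixes
$F=F_0$ pointwise, because $g^p$ fixes $E$ pointwise.

\head{4. There are no double poles.}
Near a double pole, $\sqrt\phi\,dz$ would be single valued, with a period
$\omega\ne0$ along a small loop around the pole. The mapping $G$ takes this
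loop to another small loop around the same pole, so that
$S_{\lambda^p}(\omega)=\pm\omega$. This is impossible for $\lambda>1$. Hence
$\phi\in\Q(F)$.

Finally, choose $F'\subset E$ so that $A_0^{-1}(F')$ consists of one point
converging to each point of $F$. By (S), $(F',g^p)\sim(F,G)$ for all
sufficiently small $\varepsilon$ of our sequence. \hfill$\Box$

\head{Proof of the Main Theorem.}
Propositions \ref{first} and \ref{second} are the first two inequalities of
\eqref{cycle}. The third one is trivial if $K(\hat b)=1$. Let
$K(\hat b)=\lambda^2$ with $\lambda>1$, and let $(E^*,f)$ be any disc model of
$\hat b$. It is equivalent to the model $(E,g)$ of Proposition \ref{third}.
Hence $(F^*,f^p)\sim(F',g^p)\sim(F,G)$ for a subset $F^*\subset E^*$. By Lemma
\ref{lower},
\[
p\,h(f)=h(f^p)\ge p\log\lambda .
\]
Taking the infimum over $f$ we obtain $h(\hat b)\ge\frac12\log K(\hat b)$. So
all the terms of \eqref{cycle} are equal. \hfill$\Box$

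\end{document}
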